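\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Clamped plates in nonpositive curvature]{An elementary proof of Rayleigh's inequality for clamped plates in nonpositively curved spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Clamped plate; fundamental tone; Cartan--Hadamard manifold; Wronskian.}
\subjclass[2020]{35P15, 53C21, 35J40.}

\begin{abstract}
Krist\'aly's theorem states that, in a Cartan--Hadamard manifold of dimension $n\in\{2,3\}$ with curvature at most $-\kappa^2$, a clamped plate of volume at most $c_n/\kappa^n$ has fundamental tone at least that of the equal-volume ball in constant curvature $-\kappa^2$. We give a short proof, including the equality case, with slightly larger constants $c_n$. No hypergeometric functions are needed. The Wronskian of two radial solutions, regarded as a function of volume, is the positive eigenfunction of an integral operator which preserves monotone ratios. This reduces all admissible volumes and curvatures to the study of one elementary function in each dimension.
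\end{abstract}

\maketitle

\section{Introduction and Main Result}

The fundamental tone of a clamped plate occupying a bounded domain $\Omega$ of a Riemannian manifold $(M,g)$ is
\begin{equation}\label{tone}
\Gamma_g(\Omega)=\inf_{u\in W^{2,2}_0(\Omega)\setminus\{0\}}
\frac{\int_\Omega(\Delta_gu)^2\dd v_g}{\int_\Omega u^2\dd v_g}.
\end{equation}
Lord Rayleigh conjectured that the disc minimizes this quantity among planar domains of given area. The main obstacle is that minimizers in \eqref{tone} can change sign. Talenti \cite{T81} symmetrized the positive and negative parts separately, which leads to a problem on two balls. Along these lines the conjecture was proved by Nadirashvili \cite{N} in $\mathbb R^2$ and by Ashbaugh and Benguria \cite{AB} in $\mathbb R^2$ and $\mathbb R^3$.

Bucur and Laugesen \cite{BL1,BL2} recently found a simpler proof in $\mathbb R^2$. They show that the $L^2$ comparison behind it fails in $\mathbb R^3$, and they leave its hyperbolic version open. The preprints \cite{DSZ,S} treat $\mathbb R^4$ and $\mathbb R^5$ by a different method.

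The two-ball method was carried over to Cartan--Hadamard manifolds by Krist\'aly \cite{K}, and our aim is to simplify the proof of his main result \cite[Theorem 1.2]{K}. For $\kappa\ge0$, write $N^n_\kappa$ for the simply connected space-form of curvature $-\kappa^2$, $B_\kappa(L)$ for its ball of radius $L$, and $\Gamma_\kappa$ for the quantity \eqref{tone} in $N^n_\kappa$. Volume and area in $(M,g)$ are denoted by $V_g$ and $A_g$. Finally, $\nu=\frac n2-1$, and $\mathfrak h_\nu$ is the first positive critical point of the Bessel quotient $J_\nu/I_\nu$.

\begin{theorem}\label{main}
Let $(M,g)$ be a Cartan--Hadamard manifold of dimension $n\in\{2,3\}$ whose sectional curvature is at most $-\kappa^2$, $\kappa\ge0$. Let $\Omega\subset M$ be a smooth bounded domain such that $\kappa^nV_g(\Omega)\le c_n$, where
\[
c_2=\frac{48\pi}{7}=21.54\ldots,\qquad c_3=1.722,
\]
and let $\Omega^\star\subset N^n_\kappa$ be a geodesic ball of the same volume. Then
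\begin{equation}\label{ineq}
\Gamma_g(\Omega)\ge\Gamma_\kappa(\Omega^\star),
\end{equation}
and equality holds exactly when $\Omega$ is isometric to $\Omega^\star$. In addition,
\begin{equation}\label{asy}
\Gamma_\kappa(B_\kappa(L))\sim\Big(\frac{(n-1)^2}{4}\kappa^2+\frac{\mathfrak h_\nu^2}{L^2}\Big)^2\quad\text{as }L\to0,
\end{equation}
that is, the quotient of the two sides tends to $1$.
\end{theorem}

The constants in \cite{K} are $c_2\approx21.031$ and $c_3\approx1.721$, so the whole range stated there is covered.

Let us describe the proof. Put $V=V_g(\Omega)$, and let $\psi$ be the Wronskian of the two radial solutions which make up the fundamental mode of $\Omega^\star$, written as a function of the enclosed volume $s$. Symmetrization reduces the theorem to
\begin{equation}\label{key}
\frac{\psi'(s)}{\psi(s)}+\frac{\psi'(V-s)}{\psi(V-s)}>0,\qquad 0<s<V.
\end{equation}
This reduction is a shortened form of the one in \cite{T81,N,AB,K}, and \eqref{key} is a reformulation of the two-ball inequality of \cite{AB,K}. We do not need to solve the two-ball minimization problem.

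The new part is the proof of \eqref{key}. In \cite{K} the corresponding step rests on oscillation theory and on two monotonicity properties of quotients of hypergeometric functions, and the admissible interval of volumes is found numerically. We show instead that \eqref{key} passes from any value of $\kappa^nV$ to all smaller values. For a single value, Rolle's theorem reduces it to the sign of a fifth derivative and two inequalities at single points. These are checked on one elementary function in each dimension, and the computations are written out below. The only geometric input is the isoperimetric inequality, and no result of \cite{AB,K,N} is used.

Section \ref{s2} introduces $\psi$, and Section \ref{s3} contains the symmetrization. Inequality \eqref{key} is proved in Section \ref{s4} and the theorem in Section \ref{s5}.

\section{Preliminaries}\label{s2}

\subsection{Space-forms}
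We regard radial functions on $N^n_\kappa$ as functions of the volume $s$ of the centered ball. If $W(s)$ is the squared area of the boundary of that ball, then
\[
\Delta_\kappa v=(Wv')'.
\]
For $\kappa=0$, $W$ is a multiple of $s^{2-2/n}$. For $\kappa=1$ we have
\begin{equation}\label{weights}
W=s(4\pi+s)\quad(n=2),\qquad W=(4\pi\sinh^2r)^2,\quad s=4\pi\int_0^r\sinh^2\quad(n=3).
\end{equation}

\subsection{Isoperimetric inequality}
Let $(M,g)$ be as in Theorem \ref{main}. By Bol \cite{Bol} for $n=2$ and Kleiner \cite{Kl} for $n=3$, every smooth bounded open set $E\subset M$ satisfies
\begin{equation}\label{iso}
A_g(\partial E)^2\ge W(V_g(E)),
\end{equation}
with equality only if $E$ is isometric to a geodesic ball of $N^n_\kappa$.

\subsection{The Wronskian}
For $\mu>0$, let $I$ and $J$ be the smooth radial solutions of $\Delta_\kappa I=\mu I$ and $\Delta_\kappa J=-\mu J$ with $I(0)=J(0)=1$. Note that $I>0$. Set
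\begin{equation}\label{psi}
\psi(s)=\frac{W(I'J-IJ')}{2\mu}=\int_0^sIJ,\qquad (Tf)(s)=\frac1{W(s)}\int_0^sf.
\end{equation}
Differentiation gives $(W\psi'')'=2WI'J'$ and $(WI'\cdot WJ')'=-2\mu^2\psi$. Since $WI'$ and $WJ'$ vanish at $0$, we obtain
\begin{equation}\label{ode}
-\psi''=4\mu^2\,T^2\psi.
\end{equation}

Unless stated otherwise, $\mu^2$ will be the minimum of the quotient \eqref{tone} over the \emph{radial} functions in $W^{2,2}_0(\Omega^\star)$. In particular, $\Gamma_\kappa(\Omega^\star)\le\mu^2$.

\begin{proposition}\label{radial}
No radial minimizer vanishes on an interval. The function $\psi$ vanishes at $0$ and $V$, and is positive and concave on $(0,V)$.
\end{proposition}

\begin{proof}
A radial minimizer $v$ is a smooth solution of $\Delta_\kappa^2v=\mu^2v$, since test functions can be averaged over rotations. Thus $(\Delta_\kappa+\mu)v$ is a multiple of $I$, and $(\Delta_\kappa-\mu)v$ is a multiple of $J$. So $v$ is a nontrivial combination of $I$ and $J$, which cannot vanish on an interval. The conditions $v(V)=v'(V)=0$ give $\psi(V)=0$.

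For $0<a<V$, the function $z=J(a)I-I(a)J$ satisfies
\begin{equation}\label{z}
\Delta_\kappa^2z=\mu^2z,\qquad z(a)=0,\qquad (Wz')(a)=2\mu\psi(a),\qquad \Delta_\kappa z(a)=2\mu\psi'(a).
\end{equation}
If $\psi(a)=0$, then $z$ on $[0,a]$, extended by zero, would be a minimizer vanishing on $[a,V]$. As $\psi'(0)=1$, it follows that $\psi>0$ on $(0,V)$. Concavity follows from \eqref{ode}.
\end{proof}

\section{Talenti-type estimate: from nodal sets to geodesic balls}\label{s3}

\begin{proposition}\label{nodal}
Let $u\in C^\infty(\overline\Omega)$ vanish on $\partial\Omega$, and suppose that $D=\{u>0\}$ has volume $a>0$. Put
\[
\Phi=-\int_D\Delta_gu\dd v_g,\qquad Q=\int_D\big((\Delta_gu)^2-\mu^2u^2\big)\dd v_g.
\]
\begin{itemize}
\item[(i)] If $a<V$, then $Q\ge\Phi^2\,\psi'(a)/\psi(a)$.
\item[(ii)] If $\Phi=0$, then $Q\ge0$, and $Q=0$ only if $\Omega$ is isometric to $\Omega^\star$.
\end{itemize}
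\end{proposition}

\begin{proof}
We begin with Talenti's argument \cite{T76}. Let $f$ be the decreasing rearrangement on $(0,a)$ of the signed function $-\Delta_gu|_D$. Let $F(s)=\int_0^sf$ and $m(t)=V_g(\{u>t\})$. For regular values $t\in(0,\max u)$,
\[
0\le\int_{\{u=t\}}|\nabla_gu|=-\int_{\{u>t\}}\Delta_gu\dd v_g\le F(m(t)).
\]
Letting $t\to0$ gives $F(a)=\Phi\ge0$, so the concave function $F$ is nonnegative. By \eqref{iso}, the Cauchy--Schwarz inequality and the co-area formula,
\begin{equation}\label{level}
W(m(t))\le A_g(\{u=t\})^2\le-m'(t)F(m(t))\quad\text{for a.e. }t\in(0,\max u).
\end{equation}
The radial function $v(s)=\int_s^aF/W$ solves the Dirichlet problem $-\Delta_\kappa v=f$ on the ball of volume $a$, and belongs to $W^{2,2}$ there. As $v\circ m$ is nondecreasing, \eqref{level} gives
\begin{equation}\label{talenti}
v(m(t))\ge\int_0^t\frac{A_g(\{u=\tau\})^2}{W(m(\tau))}\dd\tau\ge t.
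\end{equation}
Hence $\{v\ge t\}$ has volume at least $m(t)$, and $\int_0^av^2\ge\int_Du^2\dd v_g$. Since rearrangement preserves the $L^2$ norm,
\[
Q\ge\mathcal Q(v):=\int_0^a\big((\Delta_\kappa v)^2-\mu^2v^2\big)\dd s.
\]
By the definition of $\mu$ and extension by zero, $\mathcal Q(w)\ge0$ for every radial $w\in W^{2,2}$ with $w(a)=w'(a)=0$.

(i) Take $z$ from \eqref{z} and $k=\Phi/(2\mu\psi(a))$. Then $w=v+kz$ satisfies $w(a)=w'(a)=0$. By Green's formula and \eqref{z}, $w$ and $z$ are $\mathcal Q$-orthogonal and $\mathcal Q(z)=4\mu^2\psi(a)\psi'(a)$. Therefore
\[
\mathcal Q(v)=\mathcal Q(w)+k^2\mathcal Q(z)\ge\Phi^2\,\psi'(a)/\psi(a).
\]

(ii) Now $v(a)=v'(a)=0$, so $Q\ge\mathcal Q(v)\ge0$. Suppose $Q=0$. Then $v$, extended by zero, is a radial minimizer, and $a=V$ by Proposition \ref{radial}. Moreover $\int_0^av^2=\int_Du^2\dd v_g$, which forces $v(m(t))=t$ for a.e.\ $t\in(0,\max u)$. By \eqref{talenti}, $A_g(\{u=t\})^2=W(m(t))$ for a.e.\ such $t$. As $t\downarrow0$, the sets $\{u>t\}$ exhaust $\Omega$ up to a null set. Lower semicontinuity of the perimeter gives $A_g(\partial\Omega)^2\le W(V)$, so $\Omega$ is an equality case of \eqref{iso}.
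\end{proof}

\section{Comparison principle for Wronskians: proof of \eqref{key}}\label{s4}

\begin{proposition}\label{twoball}
If $n\in\{2,3\}$ and $\kappa^nV\le c_n$, then \eqref{key} holds.
\end{proposition}

\subsection{Generic scheme}\label{scheme}
Consider an interval $[0,X]$ and a continuous weight $W$ with $\inf_{(0,X]}s^{-4/3}W(s)>0$. Define $T$ by \eqref{psi}, so that $T^2f$ is bounded whenever $f=O(s)$. Let $Gf$ be the solution of $-\eta''=f$, $\eta(0)=\eta(X)=0$.

Call $\eta\in C^1[0,X]$ \emph{admissible} if it is concave, positive on $(0,X)$ and zero at both ends. Such a function lies between two positive multiples of $s(X-s)$. A \emph{ground state} of $W$ is an admissible eigenfunction of $GT^2$. By \eqref{ode}, for any $\mu>0$ the function \eqref{psi}, restricted to the interval up to its first positive zero, is a ground state.

For $h>0$, write $f\preceq h$ if $f/h$ is nonincreasing on $(0,X)$. We study the property
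\begin{equation}\label{R}
\frac{\eta'(s)}{\eta(s)}+\frac{\eta'(X-s)}{\eta(X-s)}>0,\qquad0<s<X.
\end{equation}
For admissible functions, $\eta\preceq\psi$ means $\eta'/\eta\le\psi'/\psi$, so in that case \eqref{R} passes from $\eta$ to $\psi$. None of these notions is affected by rescaling the variable or multiplying $W$ by a positive constant.

The proof of the next lemma uses two classical devices: totally positive kernels preserve monotone ratios (see Karlin \cite{Ka}), and Doeblin's contraction argument.

\begin{lemma}\label{compare}
The operators $T$ and $G$ preserve $\preceq$. If $\psi$ is a ground state of $W$, then:
\begin{itemize}
\item[(i)] every admissible $\eta$ with $\eta\preceq GT^2\eta$ satisfies $\eta\preceq\psi$;
\item[(ii)] if $W\preceq\widehat W$, every ground state $\widehat\psi$ of $\widehat W$ satisfies $\widehat\psi\preceq\psi$.
\end{itemize}
\end{lemma}

\begin{proof}
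Take $X=1$, and let $f\preceq h$. Then $f(s)\int_0^sh\le h(s)\int_0^sf$, so $Tf\preceq Th$. Also $Gf=(1-s)\int_0^stf\dd t+s\int_s^1(1-t)f\dd t$, whence
\[
(Gf)'Gh-(Gh)'Gf=\int_0^s\!\int_s^1t(1-\tau)\big(h(t)f(\tau)-f(t)h(\tau)\big)\dd\tau\dd t\le0.
\]

(i) Let $K$ be the positive multiple of $GT^2$ with $K\psi=\psi$. Since $\eta\preceq K\eta\preceq K^2\eta\preceq\cdots$, it suffices to show that $K^j\eta/\psi$ tends to a positive constant. The kernel of $G$ is at least $s(1-s)t(1-t)$. Thus, for some $\varepsilon>0$ and all nonnegative $f=O(s)$,
\[
Kf\ge\ell(f)\,\psi,\qquad\text{where }\ \ell(f)=\varepsilon\int_0^1t(1-t)\,T^2f\dd t.
\]
Let $m_j$ and $M_j$ be the infimum and supremum of $K^j\eta/\psi$. Applying this bound to $K^j\eta-m_j\psi$ and $M_j\psi-K^j\eta$, we find that the intervals $[m_j,M_j]\subset(0,\infty)$ are nested and $M_{j+1}-m_{j+1}\le(1-\ell(\psi))(M_j-m_j)$. As $\ell(\psi)>0$, the claim follows.

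(ii) For $f>0$ we have $\widehat Tf/Tf=W/\widehat W$, so $\widehat Tf\preceq Tf$. Hence $\widehat T^2\widehat\psi\preceq T\widehat T\widehat\psi\preceq T^2\widehat\psi$. Apply $G$ and then (i).
\end{proof}

\begin{lemma}\label{rolle}
An admissible function $\eta\in C^5(0,X]$ satisfies \eqref{R} provided that
\begin{equation}\label{three}
\eta^{(5)}<0\ \text{ on }(0,X),\qquad\eta'(X/2)>0,\qquad X\eta''(X)\ge2\eta'(X).
\end{equation}
\end{lemma}

\begin{proof}
Write $\eta=s(X-s)\rho$, and let $p$ be the cubic Taylor polynomial of $\rho$ at $s_0\in(0,X)$. The function $\eta-s(X-s)p$ vanishes at $0$ and $X$, and to fourth order at $s_0$. By Rolle's theorem, $-20\rho'''(s_0)$ is a value of $\eta^{(5)}$. Thus $\rho'$ is convex.

The last two conditions in \eqref{three} say that $\rho'(X/2)>0\ge\rho'(X)$. For $0<s\le X/2$, convexity gives $\rho'(s)>0$ and $\rho'(s)+\rho'(X-s)>0$. Integrating the latter inequality up to $X/2$ gives $\rho(s)\le\rho(X-s)$. So the left side of \eqref{R} equals
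\[
\frac{\rho'(s)}{\rho(s)}+\frac{\rho'(X-s)}{\rho(X-s)}\ge\frac{\rho'(s)+\rho'(X-s)}{\rho(X-s)}>0.\qedhere
\]
\end{proof}

We can now reduce Proposition \ref{twoball} to a single volume. For the weights \eqref{weights}, the function $e(s)=sW'(s)/W(s)$ equals
\[
1+\frac{s}{4\pi+s}\quad(n=2),\qquad\frac{4\int_0^r\sinh^2}{\int_0^r(3-\tanh^2)\sinh^2}\quad(n=3).
\]
In both cases it increases, starting from $e(0)=2-2/n$. For any $\kappa\ge0$, scaling shows that the weight $x\mapsto W(Vx)$ on $[0,1]$ has logarithmic derivative $e(\kappa^nVx)/x$. These weights therefore increase with $\kappa^nV$ in the order $\preceq$. By Lemma \ref{compare}(ii), \emph{it is enough to prove \eqref{R} for one ground state of the weight \eqref{weights}, on one interval of length at least $c_n$.}

\subsection{The $2$-dimensional case}
Take $\kappa=1$ and $V=48\pi/7$. In the variable $x=s/(8\pi)$ we may assume $W=x(1+2x)$ and $X=6/7$. Put $y=1/(1+x)\in(\frac12,1]$ and
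\[
f=\frac{x(5-2x)}{(1+x)^3}=y(1-y)(7y-2),\qquad\eta=Gf.
\]
Explicitly,
\[
\eta=(2x+11)\ln(1+x)-\tfrac72xy-Cx,\qquad C=\tfrac{89}{6}\ln\tfrac{13}{7}-\tfrac{49}{26}.
\]
This admissible function satisfies \eqref{three}, because
\[
\eta^{(5)}=-12y^4(35y^2-18y+1)<0,\qquad\eta'(X/2)=0.00055\ldots,
\]
\[
X\eta''(X)=-0.37\ldots,\qquad2\eta'(X)=-0.45\ldots.
\]

It remains to show that $\eta\preceq\psi$. We have $(Wf)'=-4+43y^2-60y^3+21y^4$, and so $f=T^2H$ with
\[
H=\big(W(Wf)'\big)'=-16y^{-1}+12+249y^2-530y^3+369y^4-84y^5.
\]
Here $H(0)=0$, $H(X)=-1.04\ldots<0$, and
\[
\frac{-H''}{f}=\frac{6y^3}{7y-2}\Big(\frac1{1-y}-250+810y-420y^2\Big).
\]
Both factors are positive at $y=\frac12$ and increase with $y\in[\frac12,1)$; the derivative of the second is $(1-y)^{-2}+840(1-y)-30>0$. Thus $-H''\preceq f$, and $G(-H'')\preceq\eta$. Since $x/\eta$ is nondecreasing by concavity,
\[
H=G(-H'')+H(X)\,x/X\preceq\eta.
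\]
Consequently $\eta=GT^2H\preceq GT^2\eta$, and Lemma \ref{compare}(i) gives $\eta\preceq\psi$. This proves Proposition \ref{twoball} for $n=2$.

\subsection{The $3$-dimensional case}
Take $\kappa=1$. This time we prescribe $\mu$ and apply Lemma \ref{rolle} to the function \eqref{psi} itself. Let
\[
\alpha=5.4425,\qquad\mu=\alpha^2+1=30.62\ldots,\qquad\beta=\sqrt{\alpha^2+2}.
\]
Then $J=\sin\alpha r/(\alpha\sinh r)$ and $I=\sinh\beta r/(\beta\sinh r)$. Dividing volumes by $4\pi$, we have $s=(\sinh2r-2r)/4$, $W=\sinh^4r$ and
\[
\psi'=\frac{S}{\sinh^2r},\qquad2\mu\psi=S\cdot(\beta\coth\beta r-\alpha\cot\alpha r),\qquad\text{where }\ S=\frac{\sin\alpha r\,\sinh\beta r}{\alpha\beta}.
\]
Primes still refer to $s$.

\smallskip
\underline{Step 1}: \textit{The two conditions at single points.}
The function $\psi$ increases for $r<\pi/\alpha$ and decreases for $\pi/\alpha<r<2\pi/\alpha$. At $r=0.71848$ and $r=0.718485$, the values of $\alpha\cot\alpha r$ are $5.6269\ldots$ and $5.6266\ldots$, while $\beta\coth\beta r=5.6267\ldots$ at both. Hence the first positive zero $X=s(L)$ of $\psi$ has $L$ between these radii, and
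\[
0.54815<4X<0.548170,\qquad 8\,s(\pi/\alpha)=0.548172\ldots.
\]
So the volume $4\pi X$ exceeds $1.722$. Also $X/2<s(\pi/\alpha)$, which gives $\psi'(X/2)>0$.

At $X$ we have $I'J=IJ'$, hence $\psi''=2\psi'I'/I$, and $\psi'<0$. The third condition in \eqref{three} therefore follows from
\[
X\,\frac{I'(X)}{I(X)}=X\,\frac{\beta\coth\beta L-\coth L}{\sinh^2L}<\frac17\cdot\frac{5.63-1.6}{0.6}<1.
\]

\underline{Step 2}: \textit{The fifth derivative.}
Let $0<r\le0.72$, $\partial={\rm d}/{\rm d}r$ and $c=\coth r$. Since ${\rm d}/{\rm d}s=(\sinh r)^{-2}\partial$, we have $\psi^{(5)}=\mathcal PS/\sinh^{10}r$, where
\begin{align*}
\mathcal P&=(\partial-8c)(\partial-6c)(\partial-4c)(\partial-2c)\\
&=\partial^4-20c\,\partial^3+(160c^2-20)\partial^2-(600c^3-200c)\partial+880c^4-528c^2+32.
\end{align*}
As $\mathcal P\sinh^2r=0$, we must show that $\mathcal P(\sinh^2r-S)>0$. We do this term by term. From $\alpha\beta S=\operatorname{Im}\cosh((\beta+i\alpha)r)$ we get
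\[
\sinh^2r-S=\sum_{k\ge3}\frac{2^kd_k}{(2k)!}\,r^{2k},\qquad d_k=2^{k-1}-\frac{\operatorname{Im}(1+i\alpha\beta)^k}{\alpha\beta}.
\]
Since $|1+i\alpha\beta|=\mu$, we have $|d_k|\le2\mu^{k-1}$. For $k=3,\dots,8$, the numbers $d_k/\mu^2$ are
\begin{equation}\label{dk}
1,\quad4,\quad12-\mu^2,\quad32-6\mu^2,\quad\mu^4-24\mu^2+80,\quad8\mu^4-80\mu^2+192,
\end{equation}
with signs $+,+,-,-,+,+$. Writing $\mathcal Pr^m=P_m(r)\,r^{m-4}$, we claim that
\begin{equation}\label{Pm}
P_6\ge40,\quad P_8,P_{14},P_{16}\ge0,\quad P_{10}\le0,\quad P_{12}\le280,\quad|P_m|\le m^4\ \ (m\ge18).
\end{equation}
Given the claim, the terms with $k=4,5,7,8$ contribute nonnegatively. Using $2\mu r^2<32$ and $-\mu^5/5<d_6<0$, we then obtain
\begin{align*}
\frac{90}{\mu^2r^2}\,\mathcal P(\sinh^2r-S)
&=\sum_{k\ge3}\frac{d_k}{\mu^{k-1}}\,\frac{720\,(2\mu r^2)^{k-3}}{(2k)!}\,P_{2k}\\
&\ge40-56\cdot\frac{720\cdot32^3}{12!}-\sum_{k\ge9}\frac{1440\,(2k)^4\,32^{k-3}}{(2k)!}>40-3-30>0.
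\end{align*}
Indeed, the last series has first term below $25.4$ and consecutive ratios below $1/7$.

To prove \eqref{Pm}, put $t=r\coth r-1$. The Taylor bounds $r^2/3-r^4/45\le t\le r^2/3$ give $0<t\le0.1728$ and $r^2=3t+\theta t^2$ with $0\le\theta\le1$. Then
\begin{equation}\label{expand}
P_m=m(m-1)(m-2)(m-3)-A_1m(m-1)(m-2)+A_2m(m-1)-A_3m+A_4,
\end{equation}
where
\begin{align*}
A_1&=20+20t,\qquad A_2=160+260t+(160-20\theta)t^2,\\
A_3&=600+1200t+(1200-200\theta)t^2+(600-200\theta)t^3,\\
A_4&=880+1936t+(2400-528\theta)t^2+(1936-864\theta)t^3+(880-528\theta+32\theta^2)t^4.
\end{align*}
These four numbers are at most $24$, $210$, $850$ and $1300$. For $m\ge18$, the last four terms of \eqref{expand} thus alternate and decrease in modulus. So $P_m$ lies between the first two partial sums, and $|P_m|\le m^4$.

For $6\le m\le16$, the terms in $t^3$ and $t^4$ contribute at most $104\,mt^2$ in modulus. Hence $|P_m-p_0-p_1t-p_2t^2|\le104\,mt^2$, with the following coefficients:
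\[
\begin{array}{r|rrl}
m&p_0&p_1&p_2\\\hline
6&40&136&72\theta\\
8&0&176&1760-48\theta\\
10&-80&-1064&4800-328\theta\\
12&280&-4544&9120-768\theta\\
14&1944&-11224&14720-1368\theta\\
16&6160&-22064&21600-2128\theta
\end{array}
\]
Since $t\le0.1728$, each row gives the corresponding bound in \eqref{Pm}. Thus $\psi$ satisfies \eqref{three}, and Proposition \ref{twoball} is proved. \qed

\begin{remark}
Six digits are needed in Step 1 because $c_3$ is close to the limit of the two-ball method. Numerically, the condition $\psi'(V/2)>0$, which is \eqref{key} at $s=V/2$, is lost near $\kappa^3V=1.723$. This observation is not used in the proof.
\end{remark}

\section{Fundamental tones: proof of Theorem \ref{main}}\label{s5}

Suppose that $\Gamma_g(\Omega)\le\mu^2$. Let $u$ be a minimizer in \eqref{tone}; it is smooth on $\overline\Omega$ by elliptic regularity. Denote by $a_\pm,\Phi_\pm,Q_\pm$ the quantities of Proposition \ref{nodal} for $\pm u$, all three being zero if $\{\pm u>0\}$ is empty. We have $\Delta_gu=0$ a.e.\ on $\{u=0\}$, and $\int_\Omega\Delta_gu\dd v_g=0$ by the boundary conditions. Therefore
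\[
\Phi_+=\Phi_-=:\Phi,\qquad Q_++Q_-=\big(\Gamma_g(\Omega)-\mu^2\big)\int_\Omega u^2\dd v_g\le0.
\]

We claim that $\Phi=0$. This is clear if $u$ does not change sign. Otherwise $0<a_-\le V-a_+<V$. Since $\psi$ is concave, $\psi'/\psi$ is decreasing, and Proposition \ref{nodal}(i) gives
\[
0\ge Q_++Q_-\ge\Big(\frac{\psi'(a_+)}{\psi(a_+)}+\frac{\psi'(V-a_+)}{\psi(V-a_+)}\Big)\Phi^2.
\]
The bracket is positive by Proposition \ref{twoball}, which proves the claim.

Proposition \ref{nodal}(ii) now shows that $Q_+=Q_-=0$. Hence $\Gamma_g(\Omega)=\mu^2$, and $\Omega$ is isometric to $\Omega^\star$. Applied to $\Omega^\star\subset N^n_\kappa$, the same argument yields $\Gamma_\kappa(\Omega^\star)=\mu^2$. This proves \eqref{ineq} and shows that equality forces $\Omega$ to be isometric to $\Omega^\star$. The converse is immediate.

It remains to prove \eqref{asy}. For $\kappa=0$ we have $J/I=J_\nu(\sqrt\mu\,r)/I_\nu(\sqrt\mu\,r)$, and the positive critical points of this quotient correspond to the positive zeros of $\psi$. So Proposition \ref{radial} gives $\Gamma_0(B_0(1))=\mathfrak h_\nu^4$. In normal coordinates, the metric of $B_\varepsilon(1)$ converges smoothly on the closed unit ball to the Euclidean metric as $\varepsilon\to0$. Since $\|\Delta u\|_{L^2}$ is an equivalent norm on $W^{2,2}_0(B_0(1))$, the corresponding quotients \eqref{tone} differ by a factor $1+o(1)$, uniformly in $u$. By scaling,
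\[
L^4\,\Gamma_\kappa(B_\kappa(L))=\Gamma_{\kappa L}(B_{\kappa L}(1))\longrightarrow\mathfrak h_\nu^4\quad\text{as }L\to0,
\]
which is \eqref{asy}. \qed

\begin{remark}
The spectral gap estimate \cite[Theorem 1.1]{K} also has a short standard proof, valid for every $n\ge2$. Let $\kappa>0$ and $\varrho=(n-1)\kappa/2$. McKean's inequality \cite{M} and integration by parts give
\[
\varrho^2\|u\|_2^2\le\|\nabla_gu\|_2^2\le\|u\|_2\|\Delta_gu\|_2,
\]
so $\Gamma_g(\Omega)\ge\varrho^4$. For sharpness, take $u=e^{-\varrho r}\chi(r/L)$ on $N^n_\kappa$ with $0\ne\chi\in C_c^\infty(\frac12,1)$. Then $\|\Delta_\kappa u+\varrho^2u\|_2=O(L^{-2})\|u\|_2$, so $\Gamma_\kappa(B_\kappa(L))\to\varrho^4$ as $L\to\infty$.
\end{remark}

\end{document}
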